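\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\title[Isocohomological Groups and the Word Problem]{The Isocohomological Property, Finiteness Conditions, and the Word Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F65; Secondary 20J06, 20F10}
\keywords{polynomial cohomology, higher Dehn functions, finiteness properties, word problem}


\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\cY}{{\mathcal{Y}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\FV}{\operatorname{FV}}
\newcommand{\Tor}{\operatorname{Tor}}

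\begin{document}

\begin{abstract}
A finitely generated group is isocohomological if its polynomial cohomology agrees with its ordinary cohomology for all Fr\'echet coefficients. We characterize this property, with no further finiteness hypothesis, by a filling inequality for weighted $\ell^1$ chains in Rips complexes. The property is therefore a quasi-isometry invariant of finitely generated groups. We show that it does not imply type $FP_2$ over $\Q$. We also show that, contrary to a statement of Ji and Ramsey, it does not imply polynomial bounds on Dehn functions, even for groups with a finite classifying space. One such group has a superpolynomial integral filling function for $2$-cycles. Another has unsolvable word problem, although all of its integral homological filling functions are polynomially bounded. The latter answers a question of Brady, Kropholler and Soroko.
\end{abstract}

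\maketitle

\section{Introduction}

In their proof of the Novikov conjecture for hyperbolic groups, Connes and Moscovici \cite{CM} needed every cohomology class of the group to be represented by a cocycle of polynomial growth. This led to the following theory \cite{Ji}. Let $G$ be a finitely generated group with word length $|\cdot|$, and put $w(g)=1+|g|$. The spaces $A_k=\ell^1(G,w^k)$ are Banach algebras, and their intersection is a Fr\'echet algebra $S_1(G)$. A {\it coefficient module} is a Fr\'echet space $V$ with a continuous action of $S_1(G)$. The polynomial cohomology $HP^*(G;V)$ is computed by the equivariant cochains $G^{n+1}\to V$ which grow polynomially in each continuous seminorm of $V$. Following \cite{JR}, the group is called {\it isocohomological} if the comparison map $HP^*(G;V)\to H^*(G;V)$ is an isomorphism for every coefficient module.

Meyer \cite{Meyer} and Ogle \cite{Ogle} established this property for polynomially combable groups. Ji and Ramsey \cite[Theorem 2.6]{JR} considered groups of type $HF^\infty$, those having a classifying space with finite skeleta. Their theorem states that for such a group three conditions are equivalent: the comparison maps are bijective, they are surjective, and all higher Dehn functions are polynomially bounded. It was extended to other growth classes and to groups of type $FP_\infty$ by Ji, Ogle and Ramsey \cite{JOR}, and the passage from fillings to cohomology is used for arithmetic groups by Bader and Sauer \cite{BS}. These results all start from a resolution which is finitely generated in the relevant degrees. Recently Sauer and Weis \cite{SW} observed that the fillings produced in \cite{JR} need be neither integral nor finitely supported, and doubted that polynomial bounds on Dehn functions could be deduced from cohomology alone.

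In this paper we remove the finiteness hypothesis, and we show that the statement about Dehn functions is false. In section 2 we prove that an arbitrary finitely generated group is isocohomological if and only if the comparison map is surjective for Banach coefficients, if and only if weighted $\ell^1$ cycles in its Rips complexes can be filled in larger Rips complexes, with a controlled loss of weight (Theorem \ref{thmMain}). The last condition is an analytic counterpart of Brown's criterion \cite{Br2} for type $FP_\infty$. It shows that the isocohomological property is a quasi-isometry invariant of all finitely generated groups. The idea of obtaining fillings from surjectivity goes back to Mineyev \cite{Min}. His argument and that of \cite{JR} use a module of boundaries in a cocompact complex. Here there is no such complex, and we use the Baire category theorem and duality instead.

One would like to strengthen Theorem \ref{thmMain} to say that isocohomological groups satisfy the classical finiteness conditions, and have polynomial Dehn functions when these are defined. Section 4 shows that both statements fail. There is an isocohomological group which is not of type $FP_2$ over $\Q$ (Theorem \ref{thmFP}), so the added generality is real. There is an isocohomological group of type $F$, that is, with a finite classifying space, whose word problem is unsolvable (Theorem \ref{thmWP}). Its Dehn function has no recursive bound. There is also an isocohomological group of type $F$ in which integral $2$-cycles cannot be filled with polynomially many cells (Theorem \ref{thmTorsion}). So the implication from cohomology to Dehn functions in \cite[Theorem 2.6]{JR} fails whether one fills spheres by balls or integral cycles by integral chains.

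Homological and homotopical Dehn functions were first separated by Abrams, Brady, Dani and Young \cite{ABDY}. Li and Manin \cite{LM} separated rational from integral filling functions, one degree at a time. Their examples are subgroups of CAT(0) groups, and so have solvable word problem. Brady, Kropholler and Soroko \cite{BKS} found groups of type $FP_2$ with quartic homological Dehn function and unsolvable word problem. They asked whether a {\it finitely presented} group with a recursively bounded homological Dehn function must have solvable word problem. The group of Theorem \ref{thmWP} gives a negative answer, with polynomial bounds in every degree.

The examples come from a version of Leary's generalized Bestvina--Brady groups \cite{BB,Leary} in which the height takes values in a lattice of arbitrary rank. This is developed in section 3. Pushing fillings into a level set is the method of \cite{ABDDY}, which was applied to loops in Leary's groups in \cite{BKS}; see also \cite{Weis}. The higher rank allows us to take the heights to be integer polynomials, and to encode Hilbert's tenth problem in a finite presentation.

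\section{Characterization of isocohomological groups}

Let $G$ be finitely generated. A Banach space with a linear $G$-action is a {\it $k$-module} if $\|gv\|\le w(g)^k\|v\|$. Every $k$-module is a coefficient module. Conversely, let $p$ be a continuous seminorm on a coefficient module $V$. For large $k$ the seminorm $\sup_g p(gv)/w(g)^k$ is continuous, dominates $p$, and satisfies this inequality. Hence $V$ is the inverse limit of a sequence $V_1\leftarrow V_2\leftarrow\cdots$ in which $V_k$ is a $k$-module, the maps have norm at most $1$, and $V$ has dense image in each $V_k$.

An $n$-simplex is a tuple $\sigma=(g_0,\dots,g_n)\in G^{n+1}$. Its weight is $w(\sigma)=\max w(g_i)$, and it is {\it based} if $g_0=e$. Let $B_*$ be the complex of finite chains with coefficients in $\C$. An equivariant map on $B_n$ is determined by its values on based simplices, and polynomial bounds need only be checked on these. Let $E^k_*$ be the completion of $B_*$ in the norm
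\[ \|c\|_k=\sum_\sigma |c(\sigma)|\,w(\sigma)^k. \]
The boundary is bounded, and the cone $s\sigma=(e,\sigma)$ is an isometric contraction of the augmented complex.

A chain has {\it mesh} at most $r$ if it is supported on simplices of diameter at most $r$. These chains form a closed subcomplex $D^k_*(r)$ of $E^k_*$, the weighted $\ell^1$ chain complex of the Rips complex. Each $D^k_n(r)$ is a free $A_k$-module on finitely many based simplices. Thus $D^k_*=\bigcup_r D^k_*(r)$ equals $A_k\otimes_{\C G}B_*$, and its homology is the ordinary group homology $H_*(G;A_k)$.

\begin{defn}
$G$ has polynomial $\ell^1$ fillings if for all $n\ge1$ and $k\ge0$ there is $m\ge k$ with the following property. For every $r$ there are $R$ and $C$ such that each cycle $z\in D^m_n(r)$ bounds a chain $c\in D^k_{n+1}(R)$ with $\|c\|_k\le C\|z\|_m$.
\end{defn}

For reduced $0$-cycles the same statement always holds, with $m=k+1$, by using geodesics. We first extract approximate fillings from surjectivity.

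\begin{lem}\label{lemApprox}
Suppose that the comparison map is surjective for all Banach coefficient modules. For all $n\ge 1$ and $k$ there is $m\ge k$ such that for every $r$ there are $R\ge r$ and $C$ satisfying the following.
\begin{enumerate}
\item[(a)] Each cycle $z\in D^m_n(r)$ is the limit in $D^k_n(R)$ of boundaries $\partial c_j$, where $c_j\in D^k_{n+1}(R)$ and $\|c_j\|_k\le C\|z\|_m$.
\item[(b)] If $(x_j)$ is bounded in $D^m_n(r)$ and $\|\partial x_j\|_m\to0$, then the distance in $D^k_n(R)$ from $x_j$ to $\partial D^k_{n+1}(R)$ tends to $0$.
\end{enumerate}
\end{lem}
\proof
Let $W_k$ be the $k$-module of functions $\phi:G\times\N\to\C$ with $\sup|\phi(g,j)|/w(g)^k<\infty$, where $G$ acts by left translation. By evaluating at the points $(e,j)$, we identify $C^n(G;W_k)$ with the space of sequences $\lambda=(\lambda_j)$ of scalar functions on $G^{n+1}$ for which
\[ |\lambda|_{k,r}=\sup_j\ \sup_{\diam\sigma\le r}|\lambda_j(\sigma)|/w(\sigma)^k \]
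is finite for every finite $r$. These seminorms make it a Fr\'echet space. A polynomial cochain has $|\lambda|_{l,\infty}<\infty$ for some $l$.

Let $Z$ be the Fr\'echet space of $(n+1)$-cocycles with values in $W_k$. Let $Z_l$ consist of those with $|u|_{l,\infty}<\infty$, with this norm added to its topology. By hypothesis the images of the maps
\[ Z_l\oplus C^n(G;W_k)\to Z,\qquad (u,v)\mapsto u+\delta v, \]
cover $Z$. For some $l\ge k$ the image is not meagre, so that map is surjective and open. Hence for every $r$ there are $R\ge r$ and $C$ such that each $c\in Z$ with $|c|_{k,R}<\epsilon$ can be written as
\begin{equation}\label{eqOpen}
c=u+\delta v,\qquad \delta u=0,\qquad |u|_{l,\infty}+|v|_{k,r}\le C\epsilon .
\end{equation}
The same argument, applied to $W_l$ in degree $n$, gives $m\ge l$ such that each $n$-cocycle with values in $W_l$ is $u'+\delta v'$ with $|u'|_{m,\infty}<\infty$. Since $u'=\delta(u's)$ termwise, this cocycle is $\delta y$, where $y=u's+v'$ has $|y|_{m,r}<\infty$ for all $r$.

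Now let $\lambda\in C^n(G;W_k)$ and $\epsilon>|\delta\lambda|_{k,R}$, and apply \eqref{eqOpen} to $\delta\lambda$. Then $\lambda-v-us$ is a cocycle with values in $W_l$, so $\lambda=v+us+\delta y$ with $y$ as above. For $x_j\in D^m_n(r)$ we obtain
\[ |\lambda_j(x_j)|\le C\epsilon\|x_j\|_m+|y|_{m,r}\|\partial x_j\|_m. \]
If $\|\partial x_j\|_m\to0$, it follows that
\begin{equation}\label{eqDual}
\limsup_j|\lambda_j(x_j)|\le C\,|\delta\lambda|_{k,R}\,\sup_j\|x_j\|_m .
\end{equation}

A bounded sequence of functionals on $D^k_n(R)$, extended by zero to the larger simplices, is an element of $C^n(G;W_k)$. For constant sequences, \eqref{eqDual} says that $|\lambda(z)|$ is at most the supremum of $|\lambda(\partial c)|$ over the ball of radius $C\|z\|_m$ in $D^k_{n+1}(R)$. So (a) follows from the Hahn--Banach theorem. For (b), choose functionals $\lambda_j$ of norm at most $1$ which vanish on $\partial D^k_{n+1}(R)$, with $\lambda_j(x_j)$ equal to the distance in question. The right side of \eqref{eqDual} is then zero.
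\endproof

For the converse we fix $N$ and consider equivariant maps defined on $B_n$ for $n\le N$. Chain maps will be the identity in degree $0$, and homotopies will vanish there. Write $[Y]=\partial Y+Y\partial$. A map $T$ into $E^k_*$ is {\it $k$-polynomial} if $\|T\sigma\|_k$ is bounded by a polynomial in $w(\sigma)$, and is {\it narrow} if its values have uniformly bounded mesh. If $T$ is a $k$-polynomial chain map, then the formula
\begin{equation}\label{eqCone}
J\sigma=s(\sigma-T\sigma-J\partial\sigma)\qquad(\sigma\text{ based})
\end{equation}
defines inductively a $k$-polynomial homotopy with $1-T=[J]$.

\begin{lem}\label{lemNarrow}
Suppose that $G$ has polynomial $\ell^1$ fillings, and let $k\ge0$.
\begin{enumerate}
\item[(a)] There are a narrow $k$-polynomial chain map $f$ and a homotopy $h:B_n\to D^k_{n+1}$ with $1-f=[h]$.
\item[(b)] There is $k'\ge k$ such that any two narrow $k'$-polynomial chain maps differ by $[Y]$, with $Y$ narrow and $k$-polynomial.
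\end{enumerate}
\end{lem}
\proof
Choose $k'=k_0\ge k_1\ge\dots\ge k_{N+1}=k$ so that in all degrees up to $N$ the filling inequality holds with $(k_i,k_{i+1})$ in place of $(m,k)$. Proceed by induction on the dimension $n$ of a based simplex $\sigma$. Let $f\sigma$ be the filling of $f\partial\sigma$ given by the inequality. The cycles $f\partial\sigma$ have uniformly bounded mesh, so $f$ is narrow and $k_n$-polynomial in degree $n$. Let $h\sigma\in D^{k_{n+1}}_{n+1}$ fill $\sigma-f\sigma-h\partial\sigma$. Given two maps $f,f'$ as in (b), let $Y\sigma$ be the filling of $f\sigma-f'\sigma-Y\partial\sigma$ given by the inequality. Then $Y$ is narrow and $k_{n+1}$-polynomial in degree $n$.
\endproof

The map $f$ depends on $k$. Fr\'echet coefficients require one map which serves for all $k$, and we obtain it by relaxing narrowness to rapid decay in the diameter. Put
\[ \|c\|_{k,l}=\sum_\tau|c(\tau)|\,w(\tau)^k(1+\diam\tau)^l . \]
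The boundary is bounded in these norms, $\|gc\|_{k,l}\le w(g)^k\|c\|_{k,l}$, and $\|c\|_{k,l}\le2^l\|c\|_{k+l}$.

\begin{lem}\label{lemSmooth}
If $G$ has polynomial $\ell^1$ fillings, there are a chain map $T$ and exponents $m(k)$ such that $\|T\sigma\|_{k,l}\le C_{k,l}\,w(\sigma)^{m(k)}$ for all $k$ and $l$.
\end{lem}
\proof
By Lemma \ref{lemNarrow} there are narrow $j$-polynomial chain maps $f_j$, for $j\ge1$, such that $f_{j+1}-f_j=[Y_j]$ with $Y_j$ narrow and $\|Y_j\sigma\|_{j+1}\le C_jw(\sigma)^{m_j}$. For based $\sigma$, let $Y_j'\sigma$ be the part of $Y_j\sigma$ carried by simplices of weight at most $2^jC_jw(\sigma)^{m_j}$, and let $Y_j''\sigma$ be the rest. Extend both equivariantly. Then $Y'_j$ is narrow and $k$-polynomial for every $k$, while $\|Y_j''\sigma\|_j\le2^{-j}$ for based $\sigma$. Define
\[ T=f_1+\sum_{j\ge1}[Y_j'']=f_k-\sum_{j<k}[Y_j']+\sum_{j\ge k}[Y_j'']. \]
The first two terms on the right are narrow and $k$-polynomial, so they satisfy the estimate with an exponent independent of $l$. For based $\sigma$ the sum $\sum_{j\ge k}\|Y''_j\sigma\|_{k,l}$ is bounded independently of $\sigma$. Indeed, the terms with $j\ge k+l$ are at most $2^{l-j}$, and the finitely many others are bounded by narrowness. By equivariance the last term on the right has norm $O(w(\sigma)^k)$.
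\endproof

\begin{thm}\label{thmMain}
For a finitely generated group $G$ the following are equivalent.
\begin{enumerate}
\item[(1)] $G$ is isocohomological.
\item[(2)] $HP^*(G;V)\to H^*(G;V)$ is surjective for every Banach coefficient module $V$.
\item[(3)] For all $n\ge1$ and $k$ there is $m\ge k$ such that the map $H_n(G;A_m)\to H_n(G;A_k)$ is zero.
\item[(4)] $G$ has polynomial $\ell^1$ fillings.
\end{enumerate}
\end{thm}
\proof
(1) $\implies$ (2): This is a special case.

(2) $\implies$ (3): Lemma \ref{lemApprox} in degree $n+1$ assigns an exponent $k'$ to $k$, and in degree $n$ it assigns an exponent $m$ to $k'$. Let $z\in D^m_n$ be a cycle. By part (a) there is a bounded sequence $c_j$ in some $D^{k'}_{n+1}(R)$ with $\|\partial c_j-z\|_{k'}\to0$. Apply part (b) to the differences $c_{i_j}-c_{i'_j}$, where $i_j,i'_j\to\infty$. It shows that for some $R'$ the sequence $c_j$ is Cauchy in the Banach space
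\[ D^k_{n+1}(R')\big/\,\overline{\partial D^k_{n+2}(R')}. \]
The boundary is well defined and continuous on this space. So any representative $c$ of the limit satisfies $\partial c=z$.

(3) $\implies$ (4): Let $Z$ be the Banach space of cycles in $D^m_n(r)$. For each $R\in\N$, the pairs $(z,c)\in Z\oplus D^k_{n+1}(R)$ with $\partial c=z$ form a Banach space which projects to $Z$. The images cover $Z$, so one of the projections is surjective and open. This gives $R$ and $C$.

(4) $\implies$ (1): We work in degrees well below $N$, which is arbitrary. First let $V$ be a $k$-module. Every cochain extends $A_k$-linearly to $D^k_*$, and is bounded on each $D^k_*(r)$. Take $f$ and $h$ from Lemma \ref{lemNarrow}. For every cochain $c$ the cochain $cf$ is polynomial, and if $c$ is a cocycle then $c-cf=\delta(ch)$. This proves surjectivity. Suppose that $u=\delta v$ is polynomial. Increase $k$ so that $u$ extends continuously to $E^k_*$, and let $J$ be the homotopy \eqref{eqCone} for the corresponding $f$. Then $u=\delta(vf+uJ)$, and $vf+uJ$ is polynomial. This proves injectivity.

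Now let $V=\varprojlim V_k$ be any coefficient module, and write $PC^*$ for polynomial cochains. The map $(q_k)\mapsto(q_k-q_{k+1})$ gives an exact sequence
\[ 0\to PC^*(V)\to\prod_kPC^*(V_k)\to\prod_kPC^*(V_k)\to\Lambda^*\to0, \]
which defines $\Lambda^*$. For ordinary cochains the corresponding cokernel vanishes by the Mittag-Leffler theorem, since the maps $V_{k+1}\to V_k$ have dense image. By the Banach case and the five lemma, it suffices to show that $\Lambda^*$ is acyclic. The map $T$ of Lemma \ref{lemSmooth} acts on $\Lambda^*$, and by \eqref{eqCone} it is homotopic to the identity there. We show that it acts as zero.

Let $p_k\in PC^n(V_k)$, and let $l_k$ exceed the degree of growth of $p_k$. Given $\epsilon_k>0$, density provides a $V$-valued cochain $p'_k$, vanishing on all but finitely many based simplices, with $\|(p_k-p'_k)(\tau)\|_{V_k}\le\epsilon_kw(\tau)^{l_k}$ for all based $\tau$. For $j\le k$ and arbitrary $\tau$ this gives
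\[ \|(p_k-p'_k)(\tau)\|_{V_j}\le\epsilon_k\,w(\tau)^j(1+\diam\tau)^{l_k}. \]
Put $e_k=(p_k-p_k')T$. If $\epsilon_k$ is small enough, Lemma \ref{lemSmooth} yields $\|e_k(\sigma)\|_{V_j}\le2^{-k}w(\sigma)^{m(j)}$ for all $j\le k$. Therefore
\[ q_j=\sum_{k\ge j}e_k-\sum_{k<j}p'_kT \]
belongs to $PC^n(V_j)$. As $q_j-q_{j+1}=p_jT$, the class of $(p_jT)$ in $\Lambda^n$ is zero.
\endproof

Condition (3) can be tested on any free resolution. For a group of type $HF^\infty$, it asks that complex cycles of finite $m$-norm in the universal cover of the classifying space bound complex chains, possibly infinite, of finite $k$-norm. This is the condition which should replace the bound on Dehn functions in \cite[Theorem 2.6]{JR}.

\begin{cor}
The isocohomological property passes to quasi-retracts. In particular, it is a quasi-isometry invariant of finitely generated groups.
\end{cor}
\proof
Let $\phi:G\to G'$ and $\psi:G'\to G$ be Lipschitz maps with $\psi\phi$ at bounded distance from the identity. Applied to vertices, they give chain maps between the complexes $D^k_*$ of the two groups, compatibly for all $k$. The prism homotopy between $\psi\phi$ and the identity also preserves each $D^k_*$. So (3) passes from $G'$ to $G$.
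\endproof

\section{Tame contractions and branched covers}

Let $\kk$ be $\Z$ or $\C$. We consider bounded complexes of free $\kk$-modules whose basis elements carry weights $w\ge1$, with norms $\|\cdot\|_k$ as before. A {\it tame} map assigns to each basis element $b$ a possibly infinite chain $Tb$, so that for each $k$ the norm $\|Tb\|_k$ is bounded by a polynomial in $w(b)$. Tame maps extend to the chains having all norms finite, and can be composed. Over $\Z$ such chains are finite. All of our differentials will be tame.

A complex is {\it tamely contractible} if $1=[s]$ for a tame $s$. For a connected cell complex this refers to the augmented chain complex, a cell being weighted by one plus its distance to a base vertex. In a finitely generated free $\kk G$-module, the translate of a generator by $g$ has weight $w(g)$. The two conventions are equivalent for free cocompact actions, and equivariant maps between such modules are tame.

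\begin{defn}
$G$ is tame over $\kk$ if the trivial module $\kk$ has a tamely contractible resolution of finite length by finitely generated free $\kk G$-modules.
\end{defn}

Let $\FV^{n+1}(x)$ be the largest $\ell^1$ norm needed to fill an integral $n$-cycle of $\ell^1$ norm at most $x$ by an integral chain, in the universal cover of a finite classifying space. Thus $\FV^2$ is the homological Dehn function. Over $\Z$, the next two lemmas are essentially contained in \cite{SW}. We include proofs because we also need them over $\C$, with infinite chains.

\begin{lem}\label{lemTame}
A group which is tame over $\Z$ or $\C$ is isocohomological. A group of type $F$ is tame over $\Z$ if and only if $\FV^n$ is polynomially bounded for all $n\ge2$.
\end{lem}
\proof
Tameness over $\Z$ implies tameness over $\C$. Given $k$, a tame contraction $s$ is bounded from some norm $\|\cdot\|_m$ to $\|\cdot\|_{k}$. A cycle $z$ of positive degree and finite $m$-norm equals $\partial sz$, so condition (3) of Theorem \ref{thmMain} holds.

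For the second statement we may use the universal cover of a finite classifying space, since any two resolutions as above are tamely homotopy equivalent. An integral cycle is a sum of connected cycles, and each of these can be translated into a ball about the base vertex whose radius is linear in its norm. Applying $s$ then gives a polynomial filling. Conversely, define $sb$ inductively as a minimal filling of $b-s\partial b$, starting with geodesics in degree $0$. Each component of a minimal filling meets its boundary. So $sb$ has polynomial norm and lies in a ball of polynomial radius.
\endproof

In particular $\Z^n$ and torsion-free hyperbolic groups are tame over $\Z$. They are automatic and of type $F$, and automatic groups have polynomially bounded filling functions in all degrees \cite[Chapter 10]{Ep}.

\begin{lem}\label{lemComb}
$G$ is tame over $\kk$ in each of the following cases.
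\begin{enumerate}
\item[(a)] $G=N\rtimes Q$, where $N$ is tame over $\kk$ and polynomially distorted in $G$, and $Q$ is of type $F$ and tame over $\Z$.
\item[(b)] $G=G_1*_{G_0}G_2$, where each $G_i$ is tame over $\kk$, and $G_0$ is polynomially distorted in $G$.
\end{enumerate}
\end{lem}
\proof
Let $\Delta$ be the universal cover of a finite $K(Q,1)$ in case (a), and the Bass--Serre tree in case (b). Choose orbit representatives $\kappa$ for its cells, and give $g\kappa$ the least weight of an element of $gG_\kappa$. We claim that $\Delta$ is tamely contractible and that the stabilizers are polynomially distorted. In case (a) this is the hypothesis.

In case (b), take a word in the generators of $G_1$ and $G_2$, with prefixes $g_i$. Consecutive edges $g_iG_0$ meet. So the geodesic from the base vertex to a vertex of weight $l$ consists of $O(l)$ edges of weight $O(l)$, which gives the contraction. If the word represents an element of $G_1$, cut it at the prefixes lying in $G_1$. Each piece is a generator of $G_1$ or represents an element of $G_0$. Hence $G_1$, and likewise $G_2$, is polynomially distorted.

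Let $F^\kappa$ be a tamely contractible resolution for $G_\kappa$. Wall's construction \cite{Wall} assembles the induced complexes $\kk G\otimes_{\kk G_\kappa}F^\kappa$ into a finite free resolution $F$ for $G$, filtered by $\dim\kappa$, with a filtered chain map $F\to C_*(\Delta)$ which induces the augmentations on the quotients. The mapping cone has a finite filtration whose quotients are sums of augmented complexes $gF^\kappa$, indexed by the cosets $gG_\kappa$. Contract each summand by translating the contraction of $F^\kappa$ by a shortest element of the coset. The sum $s$ of these contractions is tame, by the bound on distortion. The tame chain map $1-[s]$ lowers the filtration, so it is nilpotent and $s[s]^{-1}$ is a tame contraction of the cone. Thus $F$ is tamely homotopy equivalent to $C_*(\Delta)$, and the lemma follows.
\endproof

We turn to the branched covers. Fix a finite connected flag complex $L$, a connected regular cover $M\to L$, a lattice $\Pi=\Z^d$ with $d\ge1$, and a subset $S\subset\Pi$. Let $P$ be the graph product over $L$ of copies of $\Pi$. It is a right-angled Artin group. Let $\chi:P\to\Pi$ be the homomorphism which is the identity on each copy.

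Form $\Theta$ from the torus $\R^d/\Pi$, with its standard cubing, by attaching an interval $[0,1]$ to the origin along the point $1$. Denote the free end by $*$. Let $\cZ$ be the cube complex of tuples $z=(z_v)$ of points of $\Theta$, indexed by the vertices of $L$, such that $\{v\mid z_v\ne*\}$ is empty or spans a simplex. Collapsing the intervals is a homotopy equivalence onto the Salvetti complex of $P$. The link of the {\it centre} $(*,\dots,*)$ is $L$. The link of any other vertex is a join of copies of the link of the origin in $\Theta$ with the link of a simplex of $L$. All links are flag, so $\cZ$ is nonpositively curved.

Collapsing the intervals and adding the coordinates gives a map $\cZ\to\R^d/\Pi$ inducing $\chi$. The associated cover $\cX$ consists of the pairs $(z,h)$, where the {\it height} $h\in\R^d$ lifts the image of $z$. It has one centre at each height $h\in\Pi$. The cubes containing this centre form a cone over a copy $L_h$ of $L$, and these cones are disjoint. Removing the open cones leaves a connected subcomplex $\cY$.

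\begin{defn}
$K(S)$ is the quotient of $\pi_1\cY$ by the normal closure of the subgroups $\pi_1L_h$ for $h\in S$, and $\pi_1M\subset\pi_1L_h$ for $h\in\Pi\setminus S$.
\end{defn}

By van Kampen's theorem $K(\Pi)=\ker\chi$. For $d=1$ and $M$ the universal cover, this is a variant of the construction in \cite{Leary}. Let $Y\to\cY$ be the cover with deck group $K(S)$. Attach a cubical cone, with a new centre $x$, to each component $L_x$ of the preimage of each $L_h$. Call the result $X$.

\begin{lem}\label{lemCAT}
$L_x$ is a copy of $L$ if its height lies in $S$, and of $M$ otherwise. The complex $X$ is a finite-dimensional CAT(0) cube complex.
\end{lem}
\proof
Let $\widetilde\cZ$ be the universal cover of $\cZ$, and let $Y'\subset\widetilde\cZ$ be the preimage of $\cY$. Then $\pi_1Y$ is the subgroup of $\pi_1Y'$ normally generated by one subgroup, $\pi_1L$ or $\pi_1M$, for each centre of $\widetilde\cZ$. Fix such a centre $x$ with height outside $S$. Since $\widetilde\cZ$ is CAT(0), geodesics to $x$ define a map from $\widetilde\cZ\setminus\{x\}$ to the link $L$ of $x$. It is a homeomorphism on the base of the cone at $x$, and is null-homotopic on every other cone. So the induced map $\pi_1Y'\to\pi_1L/\pi_1M$ kills $\pi_1Y$. Hence the kernel of $\pi_1L_h\to K(S)$ is exactly $\pi_1M$ for $h\notin S$, which proves the first claim.

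The group $\pi_1Y$ is normally generated by the groups $\pi_1L_x$, so $X$ is simply connected. Its links are links of $\cZ$ or copies of $M$, so they are flag. Gromov's criterion \cite[II.5.20]{BH} completes the proof.
\endproof

The set $\cY_0\subset\cY$ of points of height zero is a compact polyhedral complex. Triangulate it, and let $Y_0$ be its preimage in $Y$.

\begin{lem}\label{lemLevel}
The inclusion $\cY_0\subset\cY$ has a homotopy inverse $\rho$ which is $O(1+|h|)$-Lipschitz at height $h$. Consequently:
\begin{enumerate}
\item[(a)] $K(S)$ acts freely and cocompactly on the connected complex $Y_0$, and $\widetilde H_*(Y_0)\cong\bigoplus_x\widetilde H_*(L_x)$.
\item[(b)] If $Y$ is tamely contractible, so is $Y_0$.
\item[(c)] $\ker\chi$ is polynomially distorted in $P$.
\end{enumerate}
\end{lem}
\proof
Let $t_v$ be the position of $z_v$ in $[0,1]$, with $t_v=1$ if $z_v$ lies in the torus. On $\cY$ we have $\max t_v=1$, so the functions
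\[ \mu_v=\max(2t_v-1,0)\Big/\sum_u\max(2t_u-1,0) \]
form a Lipschitz partition of unity. Let $\theta:\Theta\to\Theta$ fix the torus and send $t\in[0,1]$ to $\min(2t,1)$. If $\mu_v>0$, then $\theta(z_v)$ lies in the torus and can be translated. Hence
\begin{equation}\label{eqFlow}
\rho_\tau(z,h)=\big((\theta(z_v)-\tau\mu_vh)_v,\ (1-\tau)h\big),\qquad0\le\tau\le1,
\end{equation}
is a homotopy of self-maps of $\cY$. The map $\rho_0$ is homotopic to the identity through maps preserving the height. Both homotopies preserve $\cY_0$, and $\rho=\rho_1$ has image in $\cY_0$. The Lipschitz bound is clear from the formula. Since $X$ is contractible, (a) follows from the exact sequence of the pair $(X,Y)$.

Cut each cube of $\cY$ at height $h$ dyadically into cubes of side about $\epsilon/(1+|h|)$, cutting each face at least as finely as the cubes containing it, and triangulate by coning from barycentres. Each cube is divided into a number of simplices polynomial in $|h|$. For small fixed $\epsilon$, the map $\rho$ has a simplicial approximation on this triangulation. A path of length $n$ from the base vertex stays at heights $O(n)$, so its image has polynomial length. We thus obtain a tame equivariant chain map $C_*(Y)\to C_*(Y_0)$. A cellular approximation of the inclusion is tame, because it is equivariant and $Y_0$ is cocompact. For the same reason their composite is tamely homotopic to the identity of $C_*(Y_0)$. This proves (b).

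For (c) take $S=\Pi$, so that $X=\widetilde\cZ$. As $L$ is finite and connected, a path of length $n$ in $X$ with ends in $Y_0$ can be replaced by one of length $O(n)$ in $Y$. Now apply $\rho$.
\endproof

\begin{thm}\label{thmBranched}
Suppose that $L$ is $\kk$-acyclic or $S=\emptyset$, and that $M$ is tamely contractible over $\kk$ or $S=\Pi$. Then $Y_0$ is tamely contractible over $\kk$. If moreover every $L_x$ is $\kk$-acyclic, then $K(S)$ is tame over $\kk$.
\end{thm}
\proof
By Lemma \ref{lemLevel} it suffices to contract $Y$. Fix a base vertex $y_0\in Y$. For a cube $\kappa$ of $X$, let $\alpha_\kappa$ be a shortest edge path {\it in $Y$} from $y_0$ to a vertex of $\kappa$, or to a neighbour of $\kappa$ if $\kappa$ is a centre. Give $\kappa$ the weight $1+|\alpha_\kappa|$. We will contract first $X$, and then the pair $(X,Y)$.

Order the hyperplanes of $X$ linearly, so that $J'<J$ whenever $J'$ separates $J$ from $y_0$. Let $X_{\le J}$ be the convex subcomplex on the vertices separated from $y_0$ only by hyperplanes $J'\le J$, and define $X_{<J}$ similarly. Let $p_J$ and $p_J^-$ be the cubical retractions onto these subcomplexes; on a vertex, they discard the later separating hyperplanes. The complex $X_{\le J}$ is obtained from $X_{<J}$ by attaching a collar across $J$. The prism operator of this collar, composed with $p_J$, gives a map $s_J$ with $p_J-p_J^-=[s_J]$. For each cube $\kappa$, the chain $s_J\kappa$ is zero or, up to sign, one cube in the convex hull of $\kappa\cup\{y_0\}$. It is zero unless $J$ crosses this hull. The sum telescopes, so $s=\sum_Js_J$ is a contraction, and $s\kappa$ is a sum of $O(w(\kappa))$ cubes of positive dimension.

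We must bound the weights of these cubes. They lie in the convex hull $W$ of $\alpha_\kappa\cup\kappa$, which is crossed by $O(w(\kappa))$ hyperplanes. A vertex of $W$ is determined by the adjacent hyperplanes which separate it from $y_0$. These cross pairwise, so there are at most $\dim X$ of them. Hence the number of vertices of $W$ is polynomial in $w(\kappa)$. Connected locally convex subcomplexes are convex, so the vertex set of $W$ is obtained from that of $\alpha_\kappa\cup\kappa$ by repeatedly adding the fourth corner of a square. A square contains at most one centre. So each noncentral vertex which is added is adjacent to an earlier noncentral vertex, and $W\cap Y$ is connected. Its vertices therefore have polynomial weight. Every cube of positive dimension in $W$ contains one of them, and thus $s$ is tame.

Next, $C_*(X,Y)$ is the direct sum over the centres $x$ of the augmented simplicial chain complexes of their links, shifted by one degree. For a vertex $y\ne x$, the edges at $x$ whose hyperplanes separate $x$ from $y$ span a nonempty simplex of the link of $x$. Adjacent vertices give nested simplices. So the distance in $Y$ between two neighbours of $x$ is at least their distance in the link, and clearly it is at most twice that distance. Let $y_x$ be a neighbour of $x$ of least weight. It follows that the weight of a cube containing $x$ is comparable, uniformly in $x$, to $w(x)$ plus its distance from $y_x$ in the link. Contract each summand by a fixed contraction of $L$, or by the tame contraction of $M$, translated by a deck transformation so that its base vertex is at bounded distance from $y_x$. This gives a tame contraction $t$ of $C_*(X,Y)$.

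Regard $t$ as an operator on $C_*(X)$ which vanishes on the cells of $Y$. Then $1-[t]$ is a tame chain retraction onto the chains of $Y$, and $(1-[t])s$ contracts $Y$. If every $L_x$ is acyclic, then $C_*(Y_0)$ is a resolution by Lemma \ref{lemLevel}(a).
\endproof

\section{Dehn functions and finiteness of isocohomological groups}

We now construct the three examples announced in the introduction. The principal one is the following.

\begin{thm}\label{thmWP}
There is a group $G$ of type $F$ with unsolvable word problem such that $\FV^n$ is polynomially bounded for every $n\ge2$. In particular, $G$ is isocohomological and its Dehn function is not bounded by any recursive function.
\end{thm}

Let $L$ be a flag triangulation of the presentation complex of
\[ \Big\langle a,b\ \Big|\ a\prod_{i=1}^{100}[a^i,b^i],\ \ b\prod_{i=101}^{200}[b^i,a^i]\Big\rangle, \]
where $[x,y]=xyx^{-1}y^{-1}$. The matrix of exponent sums is the identity, so $L$ is acyclic and neither relator is a proper power. Two consecutive syllables determine their position in the cyclic relators and their inverses. A piece therefore meets at most three syllables, and the presentation is $C'(1/6)$. So $L$ is aspherical and $\pi_1L$ is a nontrivial torsion-free hyperbolic group \cite{LS}. Let $M$ be the universal cover of $L$. It is tamely contractible over $\Z$, so by Theorem \ref{thmBranched} the groups $K(S)$ are tame over $\Z$ for every lattice and every $S$.

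By the solution of Hilbert's tenth problem \cite{Mat}, there are $n$ and $D$ such that no algorithm decides whether an integer polynomial in $n$ variables of degree at most $D$ has a zero in $\Z^n$. Let $\Pi$ be the lattice of these polynomials, with the monomials as a basis. Let $S\subset\Pi$ be the set of those with an integer zero, and let $\Pi'$ be the sublattice of those with constant term zero. The group $U=\Z^n$ acts on $\Pi$ by translating the variables. The matrix entries of $u\in U$ are polynomials in $u$, and
\[ S=U\cdot\Pi' . \]

The action of $U$ extends to $\Theta$, fixing the interval, and then to $\cY$ by $u(z,h)=(uz,uh)$. It preserves $\cY_0$, fixes a base point in $L_0$, and carries $L_h$ to $L_{uh}$. Hence $U$ acts on $\pi_1\cY$, on $K(S)$, and on $P$.

Let $P'$, $\chi'$ and $\cY'$ be the objects of section 3 for the lattice $\Pi'$, and let $K'=\ker\chi'$. Then $P'$ is a retract of $P$, and $\cY'$ is a subcomplex of $\cY$. Since $\Pi'\subset S$, the inclusion induces a map $K'\to K(S)$. It is injective, because its composite with $K(S)\to K(\Pi)\subset P$ is the inclusion of $K'$ in $P$. Define
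\[ G=\big(K(S)\rtimes U\big)*_{K'}P'. \]
Three lemmas establish the required properties of $G$.

\begin{lem}
$G$ is finitely presented.
\end{lem}
\proof
The groups $\pi_1\cY$ and $\pi_1\cY'$ are finitely presented by Lemma \ref{lemLevel}. So the pushout $\widehat G$ of the diagram
\[ \pi_1\cY\rtimes U\ \longleftarrow\ \pi_1\cY'\ \longrightarrow\ P' \]
is finitely presented. The right map has image $K'$, and its kernel is normally generated by the groups $\pi_1L_h$ with $h\in\Pi'$. These groups therefore die in $\widehat G$. Conjugating by $U$, we see that $\pi_1L_h$ dies for every $h\in U\cdot\Pi'=S$. So $\widehat G$ is also the pushout of $K(S)\rtimes U\leftarrow K'\to P'$, which is $G$.
\endproof

\begin{lem}
$G$ is tame over $\Z$.
\end{lem}
\proof
An element $u\in U$ acts on $\cY_0$ with Lipschitz constant polynomial in $|u|$. So it sends each generator of $K(S)$ to an element of polynomial length. It follows that $K(S)$ is polynomially distorted in $K(S)\rtimes U$, and this semidirect product is tame by Lemma \ref{lemComb}(a). The group $K'$ is tame by Theorem \ref{thmBranched}. So is $P'=K'\rtimes\Pi'$, by Lemmas \ref{lemLevel}(c) and \ref{lemComb}(a).

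The natural maps on the two factors define a homomorphism $G\to P\rtimes U$ which restricts to the inclusion on $K'$. Each of the inclusions
\[ K'\subset P'\subset P\subset P\rtimes U \]
has at most polynomial distortion: the first by Lemma \ref{lemLevel}(c), the second because $P'$ is a retract, and the third because the matrices of $U$ grow polynomially. Hence $K'$ is polynomially distorted in $G$, and Lemma \ref{lemComb}(b) applies.
\endproof

\begin{lem}
$G$ has unsolvable word problem.
\end{lem}
\proof
Fix an essential edge loop $\gamma$ in $L$, and let $\gamma_h$ be its copy in $L_h$. By Lemma \ref{lemCAT}, the loop $\gamma_h$ is trivial in $K(S)\subset G$ if and only if $h\in S$. Fix finitely many edge loops which generate $\pi_1\cY$. The complex $\cY$ is explicitly given and does not depend on $S$. By enumerating combinatorial homotopies in it, we can compute from $h$ a word in these generators which is freely homotopic to $\gamma_h$. A solution of the word problem in $G$ would thus decide membership in $S$.
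\endproof

A finitely presented group with a finite resolution by finitely generated free modules is of type $F$ \cite[VIII.7.1]{Br1}. Lemma \ref{lemTame} now gives the bounds on $\FV^n$ and the isocohomological property. A recursive bound on the Dehn function would solve the word problem. This completes the proof of Theorem \ref{thmWP}.

The second example shows that integral homological fillings also escape cohomological control. As in \cite{LM}, we combine torsion in $H_1(L)$ with an exponentially distorted subgroup. A semidirect product makes the rational estimates hold in all degrees at once.

\begin{thm}\label{thmTorsion}
There is an isocohomological group of type $F$ for which $\FV^3$ is not polynomially bounded. More precisely, there are integral $2$-cycles $z_n$, of norm polynomial in $n$, such that every integral filling of $z_n$ involves exponentially many distinct cells.
\end{thm}
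\proof
Let $L$ be a flag triangulation of $\R P^2$, and let $S=\Pi=\Z$. Let $Q=\Sigma\rtimes\langle t\rangle$ be the fundamental group of a closed hyperbolic $3$-manifold fibring over the circle, with fibre group $\Sigma$. Define $G=\Sigma\rtimes P$, where $p$ acts as $t^{\chi(p)}$. Both $\Sigma$ and $P$ are of type $F$, so $G$ is too. Since $\chi$ splits, we also have $G=\ker\chi\rtimes Q$. The group $\ker\chi$ is tame over $\C$ by Theorem \ref{thmBranched}, because $L$ is $\C$-acyclic. It is polynomially distorted in $P$, and hence in $G$, which retracts onto $P$. By Lemmas \ref{lemComb}(a) and \ref{lemTame}, $G$ is isocohomological.

Choose a finite simplicial $K(G,1)$ containing a triangulation of $\cZ$ as a simplicial retract, and order its vertices. Its universal cover $E$ contains $X=\widetilde\cZ$, and the retraction lifts to a $\Sigma$-invariant map $r:E\to X$. Fix a centre $x$ of height $0$, and a loop $\gamma$ in $L_x$ which is nonzero in $H_1(L_x;\Z/2)$. Let $\Delta$ be the cone on $\gamma$ with apex $x$. There is a mod $2$ cocycle $\omega$ of degree $2$ on $X$, vanishing outside the open cone at $x$, with $\omega(\Delta)=1$.

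Using \eqref{eqFlow} with the height measured from $n$, move $\gamma$ within $Y$ to a loop $\gamma_n$ at height $n+O(1)$. Together with $\Delta$, this gives a disc $\Delta_n$ bounded by $\gamma_n$. Its area and the length of $\gamma_n$ are polynomial in $n$. Fix $g\ne e$ in $\Sigma$ and put $g_n=t^ngt^{-n}$. As the monodromy is pseudo-Anosov, the length of $g_n$ in $\Sigma$ grows exponentially. On the other hand, $p^{-1}g_np=g$ whenever $\chi(p)=n$, so $g_n$ moves the points of $\gamma_n$ a bounded distance. Thus $\gamma_n$ and $g_n\gamma_n$ cobound an annulus $\Omega_n$ of polynomial area, within bounded distance of $\gamma_n$. With suitable orientations,
\[ z_n=\Delta_n-g_n\Delta_n+\Omega_n \]
is an integral cycle of polynomial norm.

Suppose that $\partial c=z_n$, and take cap products mod $2$ with $r^*\omega$. For large $n$ the annulus contributes nothing, so
\[ \partial(c\cap r^*\omega)=y+g_ny, \]
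where $y=\Delta\cap\omega$ is a fixed sum of an odd number of vertices. The $1$-chain $c\cap r^*\omega$ therefore contains a path from the support of $y$ to that of $g_ny$. It has at most one edge for each cell of $c$. These edges lie in a fixed subcomplex on which $\Sigma$ acts freely and cocompactly. So the number of cells of $c$ is at least linear in the length of $g_n$ in $\Sigma$.
\endproof

Finally, Theorem \ref{thmMain} applies to groups which have no resolution of finite type. The reason is that $t-2$ becomes invertible in $A_k$.

\begin{thm}\label{thmFP}
There is a finitely generated isocohomological group which is not of type $FP_2$ over $\Q$.
\end{thm}
\proof
Let $L$ be a flag triangulation of the presentation complex of $\langle a,t\mid tat^{-1}=a^2\rangle$, and let $M$ be its infinite cyclic cover. Take $\Pi=\Z$ and $G=K(\emptyset)$. Put $\Lambda=\C[t,t^{-1}]$. Up to equivariant homotopy, $C_*(M;\C)$ is the direct sum of the chain complex of a line and the complex
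\[ \Lambda\xrightarrow{\ t-2\ }\Lambda \]
in degrees $2$ and $1$. Multiplication by $t-2$ has the tame inverse $-\sum_{j\ge0}2^{-j-1}t^j$. So $M$ is tamely contractible over $\C$, and by Theorem \ref{thmBranched} so is $Y_0$.

There is one orbit of centres for each $h\in\Z$, with infinite cyclic stabilizer $\langle t_h\rangle$. By Lemma \ref{lemLevel}(a) the reduced homology of $Y_0$ is concentrated in degree one, where it is
\[ H_1(Y_0;\C)=\bigoplus_{h\in\Z}\C G\big/\C G\,(t_h-2). \]
This module is not finitely generated. If $G$ were of type $FP_2$ over $\Q$, the module of $1$-cycles of $Y_0$ would be finitely generated by Schanuel's lemma. So $G$ is not of this type.

The same series shows that $t_h-2$ is invertible in every $A_k$. Hence $\Tor_*^{\C G}(A_k,H_1(Y_0;\C))=0$. The complex $A_k\otimes_{\C G}C_*(Y_0;\C)$ therefore computes $H_*(G;A_k)$, compatibly for all $k$. As in Lemma \ref{lemTame}, the tame contraction gives condition (3) of Theorem \ref{thmMain}, and $G$ is isocohomological.
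\endproof

We close by noting that condition (3) of Theorem \ref{thmMain} involves the whole sequence of algebras $A_k$. We have not determined whether, for arbitrary finitely generated groups, it is equivalent to the vanishing of $H_n(G;S_1(G))$ for all $n\ge1$.

\end{document}
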